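\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\opt}{\mathit{opt}}
\newcommand{\cov}{\mathit{cov}}
\newcommand{\credit}{\mathit{credit}}
\newcommand{\eps}{\varepsilon}

\title{An $(11/9+\eps)$-approximation algorithm for augmenting edge-connectivity from 1 to 2 by leaf-to-leaf links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sf Tree Augmentation Problem} ({\sf TAP}) one has to make a tree $2$-edge-connected by adding as few links as possible from a given set.
Kortsarz and Nutov gave ratio $1.5$ for this problem, and a recent preprint of Kortsarz gives $4/3$.
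When all links join leaves, Cecchetto, Traub, and Zenklusen obtained $1.29$.
We give a deterministic algorithm with ratio $11/9+\eps$ for the leaf-to-leaf case, where $11/9<1.223$.
On arbitrary {\sf TAP} instances we get the same ratio up to an additive term that accounts for link ends that are not leaves; we are not able to remove this term.
The algorithm is a local search that works on several solutions at once, with a potential that couples them.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Problem definition and our result}

Suppose that a connected graph should be made $2$-edge-connected by adding a minimum number of edges, called \emph{links}, from a given set.
Only the bridges of the graph matter here, so the graph may be taken to be a tree.
A link \emph{covers} the tree edges on the path between its ends, and the task is to cover all of them.

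\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
{\sf Tree Augmentation Problem (TAP)}\\
\emph{Instance:} A tree $T=(V,{\cal E})$ and a set $E$ of links on $V$.\\
\emph{Objective:} Find a smallest set of links that covers every edge of $T$.
\end{minipage}}\end{center}

We assume that $E$ covers $T$ and that $|V|\ge 3$.
Let $\opt$ be the size of a smallest cover and let $L$ be the set of leaves of $T$.
The instance is \emph{leaf-to-leaf} if both ends of every link are in $L$.

Kortsarz and Nutov \cite{KN} gave a $1.5$-approximation algorithm for {\sf TAP}.
This was improved to $1.458$ in \cite{GKZ} and to $1.393$ in \cite{CTZ1}, and the preprint \cite{K} gives ratio $4/3$.
Leaf-to-leaf instances are already APX-hard \cite{KKL}.
For them, \cite{MN} gave ratio $17/12$ and \cite{CTZ2} gave ratio $1.29$, which is the smallest ratio we know of in the literature.
We prove the following.

\begin{theorem}\label{t:main}
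For every fixed $\eps>0$, leaf-to-leaf {\sf TAP} admits a deterministic $(11/9+\eps)$-approximation algorithm.
\end{theorem}

For arbitrary links we obtain two bounds. The first depends on the input, and the second only on an optimal solution.

\begin{theorem}\label{t:general}
For every fixed $\eps>0$ there is a deterministic polynomial time algorithm that, given any {\sf TAP} instance, computes a cover $I$ with the following properties.
\begin{itemize}
\item[(i)] If $q$ non-leaf nodes are incident to links, then $|I|\le(11/9+\eps)\opt+(2/9+\eps)q$.
\item[(ii)] If the links of some optimal cover have $p$ non-leaf ends, counted with multiplicity, then $|I|\le(11/9+\eps)\opt+3\sqrt{p|L|}+4p$.
\end{itemize}
\end{theorem}

Every leaf is incident to a link of the cover, so $p\le 2\opt-|L|$.
Hence, with no assumption on the links, the ratio tends to $11/9+\eps$ as $\opt/|L|$ tends to its smallest possible value $1/2$.
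On the other hand, the additive terms may be large, and Theorem~\ref{t:general} does not improve the worst case ratio over all {\sf TAP} instances.
We leave it open whether these terms can be removed.

\subsection{Related work}

Ratio $2$ for {\sf TAP}, even with link weights, is due to \cite{FJ}, and \cite{Na} was the first to go below $2$ for unit weights.
The algorithms of \cite{EFKN,KN,MN,CTZ2} compute a matching on the leaves and complete it to a cover.
We also represent a solution by a matching, and cover the unmatched leaves by their up-links as in \cite{Na,KN}.

Adjiashvili \cite{Ad} introduced a decomposition of the tree into pieces made of small subtrees with a common root.
It was turned into a black box reduction in \cite{GKZ}, and adapted to leaf-to-leaf instances in \cite{CTZ2}.
Our Lemma~\ref{l:reduction} is a version of this reduction; we include the proof because we need it for a slightly different class of instances.
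The notion of an active leaf, and the idea of exchanging links between active leaves, come from the rewiring technique of \cite{GKZ,CTZ1}.

For {\sf Weighted TAP}, Traub and Zenklusen \cite{TZ} obtained ratio $1.5+\eps$, and \cite{CDKS} recently obtained $1.49$.
The algorithm of \cite{TZ} is a local search guided by a potential other than the true cost, and is analyzed by cutting an optimal solution into pieces that can be tried one at a time.
We follow this general plan.
The new ingredients are a potential defined on a list of solutions, and a bound on how many leaves a piece must contain (Lemma~\ref{l:blocks}).

\subsection{Organization}

Section~\ref{s:prelim} reduces the problem to trees of bounded width, and Section~\ref{s:lb} gives the lower bound.
Section~\ref{s:algo} presents the algorithm and derives its ratio from one key lemma, which is proved in Sections \ref{s:key} and \ref{s:blocks}.
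Section~\ref{s:general} deduces Theorem~\ref{t:general}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: leaf-based instances and wide trees}\label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Root $T$ at a non-leaf node $r$.
In a rooted tree, a \emph{leaf} is a non-root node without children, a \emph{leaf edge} is an edge incident to a leaf, and $T_v$ is the subtree formed by $v$ and its descendants.
The \emph{apex} of a link is the least common ancestor of its ends.
An end other than the apex is a \emph{lower end}, and the path from a lower end to the apex is a \emph{half} of the link.
Thus a link covers the edges of its one or two halves.
For a leaf $a$, let $up(a)$ be a link incident to $a$ whose apex is closest to $r$; this apex is the \emph{up-node} of $a$.
For a set $Z$ of tree edges, $\cov(Z)$ is the set of links that cover at least one edge of $Z$.

\begin{definition}[leaf-based instance, $k$-wide instance]
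A rooted instance is \emph{leaf-based} if every lower end of a link is a leaf.
The subtrees $T_v$, where $v$ is a child of $r$, are the \emph{principal subtrees}.
The instance is \emph{$k$-wide} if each of them has at most $k$ leaves.
\end{definition}

In a leaf-based instance every link joins two leaves, or a leaf and one of its ancestors.
In particular, leaf-to-leaf instances are leaf-based.
The following fact is standard.

\begin{claim}\label{c:halves}
A smallest cover of a set $Z\subseteq{\cal E}$ by halves of links can be found in polynomial time.
Its size is at most $2y(E)$ for any $y\in\mathbb{R}_+^E$ with $y(\cov(e))\ge1$ for all $e\in Z$.
\end{claim}
\begin{proof}
Direct all tree edges towards $r$.
The halves are then directed paths, so their incidence matrix with the tree edges is a network matrix, and is totally unimodular.
Giving each half the value of its link yields a fractional cover of $Z$ of value at most $2y(E)$.
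\end{proof}

\begin{lemma}\label{l:reduction}
Let $1\le\rho\le2$ be rational and let $h$ be a positive integer.
If $h^2$-wide leaf-based instances admit a deterministic $\rho$-approximation algorithm, then all leaf-based instances admit a deterministic $(\rho+6/h)$-approximation algorithm.
\end{lemma}
\begin{proof}
Let $k=h^2$, and suppose that we know $t=\opt$; we try all values.
Let $Q$ be the polytope given by $0\le y\le1$, $y(E)\le t$, and all inequalities $y(\cov(Z))\ge b$, with $b$ an integer, that hold for the incidence vectors of all covers of $T$.
Note that $Q\neq\emptyset$.
We describe a procedure that, given $y$, returns either an inequality of $Q$ violated by $y$, or a cover of size at most $(\rho+6/h)t$.

We first check the constraints $0\le y\le 1$, $y(E)\le t$, and $y(\cov(e))\ge1$ for all $e\in{\cal E}$.
Assume that they hold; then $|L|\le2t$.
Call a non-leaf edge $e$ \emph{heavy} if $y(\cov(e))>h$.
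By Claim~\ref{c:halves} applied to $y/h$, we can cover all heavy edges by at most $2t/h$ links.
We do so and contract the heavy edges. This does not change the set of leaves.

Now, as long as some non-root node has more than $k$ leaves below it, take a lowest such node $v$, detach $T_v$ as a \emph{piece} with root $v$, and keep $v$ as a leaf of the remaining tree.
What is left at the end is the last piece.
Every piece is $k$-wide.
Each detachment reduces the number of leaves by at least $k$, so there are at most $2t/k$ detachments.

Let $Z_i$ be the edge set of the $i$th piece.
The paths of the links in $\cov(Z_i)$, restricted to $Z_i$, define an instance on this piece.
This instance is leaf-based: a half starts at a leaf of $T$, so its lowest node in the piece is a leaf of $T$ or the root of a piece detached earlier.
The edges between a node and its children all lie in one piece.
Hence, among the pieces met by a link, one contains its edges at the apex, and for each of the others the link covers the parent edge of the root of that piece.
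These parent edges are not heavy, so
\begin{equation}\label{e:pieces}
\sum_i y(\cov(Z_i))\le t+\frac{2t}{k}\cdot h=\Bigl(1+\frac2h\Bigr)t\ .
\end{equation}

Compute a $\rho$-approximate cover $I_i$ of each piece.
Every cover of $T$ has at least $\lceil|I_i|/\rho\rceil$ links in $\cov(Z_i)$.
If $y(\cov(Z_i))<|I_i|/\rho$ for some $i$, we return this violated inequality.
Otherwise, by (\ref{e:pieces}), the sets $I_i$ and the links that cover the heavy edges form a cover of size at most $\rho(1+2/h)t+2t/h\le(\rho+6/h)t$.

Run the ellipsoid method \cite{GLS} on $Q$ with this procedure as the separation oracle.
If the procedure always returned an inequality, then after polynomially many calls the method would conclude that $Q$ is empty.
So one of these calls returns a cover.
\end{proof}

By Lemma~\ref{l:reduction}, the next statement gives ratio $11/9+\eps$ for all leaf-based instances, and in particular implies Theorem~\ref{t:main}.

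\begin{theorem}\label{t:wide}
For any fixed positive integers $k$ and $N$, $k$-wide leaf-based instances admit a deterministic $(11/9+3/N)$-approximation algorithm.
\end{theorem}

In Sections \ref{s:lb}--\ref{s:blocks} the instance is $k$-wide and leaf-based.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lower bound}\label{s:lb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{matching} will mean a set of leaf-to-leaf links, no two of which share an end.
For a matching $M$ and a leaf $a$, define a path $P_M(a)$ as follows.
If $a$ is matched, it goes from $a$ to the apex of the link of $M$ at $a$.
If $a$ is unmatched, it goes from $a$ to the up-node of $a$.
Let $u_M$ be the number of leaves unmatched by $M$.

\begin{definition}[feasible matching]
A matching $M$ is \emph{feasible} if every tree edge lies on one of the paths $P_M(a)$, $a\in L$.
\end{definition}

The empty matching is feasible, since every half starts at a leaf.
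A feasible matching $M$ gives the cover
\[
I(M)=M\cup\{up(a): a\mbox{ is unmatched by }M\}\ ,\qquad |I(M)|\le|M|+u_M=\tfrac12(|L|+u_M)\ .
\]

\begin{lemma}\label{l:lb}
There is a feasible matching $O$ such that $\opt\ge\frac12(|L|+u_O)$.
\end{lemma}
\begin{proof}
Let $F$ be an optimal cover.
Let each leaf select, among the links of $F$ incident to it, one whose apex is closest to $r$.
Let $O$ be the set of links selected by two leaves.
The leaves unmatched by $O$ select distinct links of $F\setminus O$, so $|F|\ge|O|+u_O=\frac12(|L|+u_O)$.
Any half of a link in $F$ starts at some leaf $a$ and is contained in $P_O(a)$.
Thus $O$ is feasible.
\end{proof}

We fix such a matching $O$. Our goal is to find a feasible matching $M$ for which $u_M-u_O$ is small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The credit scheme and the algorithm}\label{s:algo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

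A leaf-to-leaf link is a \emph{cross-link} if its apex is $r$, and an \emph{in-link} otherwise.

\begin{definition}[high leaf, low leaf, active leaf]
A leaf is \emph{high} if its up-node is $r$, and \emph{low} otherwise.
A leaf $a$ is \emph{active} in a matching $M$ if $P_M(a)$ ends at $r$.
The number of low leaves unmatched by $M$ is denoted by $\ell_M$.
\end{definition}

Thus $a$ is active if it is matched by a cross-link, or if it is high and unmatched.
Low leaves are never active.

The algorithm keeps a list $M_1,\ldots,M_N$ of feasible matchings.
For a high leaf $a$, let $x_a\in[0,1]$ be the fraction of these matchings in which $a$ is active.
The \emph{potential} of the list is
\begin{equation}\label{e:potential}
\Phi=\sum_{j=1}^N\Bigl(u_{M_j}+\frac59\,\ell_{M_j}\Bigr)+\frac N2\sum_{a\ \mathrm{high}}\Bigl(x_a-\frac13\Bigr)^2\ .
\end{equation}
The reason for the last term is as follows.
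A single matching could disagree with $O$ on the activity of every high leaf.
In a list this can happen only if $x_a\in\{0,1\}$ for all high $a$, and the potential penalizes such values.

Let $B=2k^2N$.
A \emph{move} replaces one matching $M_j$ of the list by a feasible matching $M'$ with $|M_j\triangle M'|\le2B$.

\medskip
\begin{algorithm}[H]
\caption{{\sc List-Search}$(T,E,r)$}\label{alg:main}
$M_j\gets\emptyset$ for $j=1,\ldots,N$\\
\While{there is a move that decreases $\Phi$}{perform such a move}
Let $M$ be a matching of the list with $u_M$ minimum\\
\Return{$I(M)$}
\end{algorithm}
\medskip

For fixed $k$ and $N$ there are polynomially many moves to examine.
Moreover, $18N\Phi$ is an integer and $0\le\Phi\le2N|L|$.
Hence the algorithm runs in polynomial time.

From now on, the list and the numbers $x_a$ are those at termination.
Let $M$ be a matching of the list.
We assign to each leaf $a$ two numbers $\lambda_M(a)$ and $\sigma_M(a)$:
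\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll|c|c}
 & & $\lambda_M(a)$ & $\sigma_M(a)$\\\hline
$a$ is high & active in both $M$ and $O$ & $0$ & $0$\\
 & active in $M$ only & $1/3-x_a$ & $1/3$\\
 & active in $O$ only & $x_a-1/3$ & $1/3$\\
 & active in neither & $0$ & $1/6$\\\hline
$a$ is low & unmatched by $M$ only & $-5/9$ & $1/2$\\
 & unmatched by $O$ only & $5/9$ & $1/6$\\
 & unmatched by both or by neither & $0$ & $1/6$
\end{tabular}
\end{center}
The \emph{credit} of $a$ is
\[
\credit_M(a)=\sigma_M(a)+\tfrac12\lambda_M(a)\ .
\]
The key lemma, proved in the following two sections, says that the credits pay for the excess of $M$ over $O$.

\begin{lemma}\label{l:key}
Every matching $M$ of the final list satisfies
\[
u_M-u_O\le\sum_{a\in L}\credit_M(a)+\frac{3|L|}N\ .
\]
\end{lemma}

A leaf may have a large credit for one matching, but not on average.

\begin{claim}\label{c:average}
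The average of $\credit_{M_j}(a)$ over $j=1,\ldots,N$ is at most $4/9$ if $a$ is a low leaf unmatched by $O$, and at most $2/9$ for every other leaf $a$.
\end{claim}
\begin{proof}
In the three cases for a low leaf the credit is $2/9$, $4/9$, and $1/6$, respectively.
Let $a$ be high and let $x=x_a$.
If $a$ is active in $O$, then the average is
\[
(1-x)\Bigl(\frac13+\frac12\Bigl(x-\frac13\Bigr)\Bigr)\ ,
\]
and otherwise it is
\[
x\Bigl(\frac13+\frac12\Bigl(\frac13-x\Bigr)\Bigr)+\frac{1-x}6\ .
\]
Both expressions equal $\frac16(1-x)(1+3x)=\frac29-\frac12(x-\frac13)^2\le\frac29$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wide}]
Average the inequality of Lemma~\ref{l:key} over the list.
By Claim~\ref{c:average}, the matching $M$ chosen by the algorithm satisfies
$u_M-u_O\le\frac29(|L|+u_O)+3|L|/N$.
Together with Lemma~\ref{l:lb} this gives
\[
|I(M)|\le\frac{|L|+u_M}2\le\frac{11}9\cdot\frac{|L|+u_O}2+\frac3N\cdot\frac{|L|}2\le\Bigl(\frac{11}9+\frac3N\Bigr)\opt\ .\qedhere
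\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{l:key}}\label{s:key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Blocks}

Fix a matching $M$ of the final list.
For $Y\subseteq L$ we use the following notation:
\begin{itemize}
\item $u_M(Y)$ and $u_O(Y)$ count the leaves of $Y$ unmatched by $M$ and by $O$, and $\ell_M(Y)$ and $\ell_O(Y)$ count the low leaves among them.
\item $g(Y)=u_M(Y)-u_O(Y)$.
\item $d(Y)$ is the number of leaves of $Y$ active in $M$ plus the number of leaves of $Y$ active in $O$.
\item $\lambda(Y)$, $\sigma(Y)$, and $\credit(Y)$ are the sums of $\lambda_M(a)$, $\sigma_M(a)$, and $\credit_M(a)$ over $a\in Y$.
\end{itemize}

Call a leaf \emph{neutral} if it is incident to no in-link of $M\cup O$.
A high neutral leaf is active in both matchings, and a low neutral leaf is unmatched by both.
Conversely, a leaf that is active in both matchings, or unmatched by both, is neutral.

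We will split the leaves into groups, each of which can switch from $M$ to $O$ independently of the others without uncovering a tree edge.
The following statement is proved in Section~\ref{s:blocks}.

\begin{lemma}\label{l:blocks}
There is a partition of $L$ into sets, called \emph{blocks}, with the following properties.
\begin{itemize}
\item[(i)] Every block lies in one principal subtree, and every in-link of $M\cup O$ has both ends in the same block.
\item[(ii)] For every tree edge $e$ some block contains leaves $a$ and $b$, possibly equal, such that $e\in P_M(a)$ and $e\in P_O(b)$.
\item[(iii)] Every neutral leaf is a block by itself, and every other block $K$ satisfies
\begin{equation}\label{e:count}
|K|\ge2d(K)+\ell_M(K)+\ell_O(K)-4\ .
\end{equation}
\end{itemize}
\end{lemma}

For a block $K$ let
\[
t(K)=d(K)-2+\ell_M(K)-\ell_O(K)\ .
\]

\begin{claim}\label{c:block-credit}
Every block $K$ satisfies $t(K)\le2\sigma(K)$. If $\ell_O(K)\ge1$ then $t(K)\le2\sigma(K)-2$.
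\end{claim}
\begin{proof}
If $K$ consists of a high neutral leaf, then $t(K)=\sigma(K)=\ell_O(K)=0$.
If it consists of a low neutral leaf, then $t(K)=-2$ and $\sigma(K)>0$.
In any other block, no leaf is active in both matchings or unmatched by both, so the table gives
\[
2\sigma(K)=\tfrac13\bigl(|K|+d(K)\bigr)+\tfrac23\,\ell_M(K)\ .
\]
Using (\ref{e:count}) we get
\[
t(K)\le t(K)+\tfrac13\bigl(|K|-2d(K)-\ell_M(K)-\ell_O(K)+4\bigr)=2\sigma(K)-\tfrac43\,\ell_O(K)-\tfrac23\ ,
\]
and both statements follow.
\end{proof}

\subsection{Switching a union of blocks}

Let $H$ be the multigraph whose nodes are the blocks, with one edge for each cross-link of $M$ and one edge for each cross-link of $O$.
Each edge joins the blocks that contain the ends of its link, and a cross-link of $M\cap O$ gives two parallel edges.
By Lemma~\ref{l:blocks}(i), a block has at most $k$ leaves, so its degree in $H$ is at most $2k$.
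For a union of blocks $Y$, let $\partial(Y)$ be the number of edges of $H$ with exactly one end among the blocks of $Y$.

\begin{claim}\label{c:switch}
If $Y$ is a union of blocks and $|Y|\le B$, then
\[
g(Y)\le\lambda(Y)+\partial(Y)+\frac{|Y|}{2N}\ .
\]
\end{claim}
\begin{proof}
Let $M'$ consist of the links of $O$ with both ends in $Y$ and the links of $M$ with both ends outside $Y$.
This is a matching, and $|M\triangle M'|\le2|Y|\le 2B$.

By Lemma~\ref{l:blocks}(i), a link of $M\cup O$ with exactly one end in $Y$ is a cross-link.
If such a link is in $O$, then its end in $Y$ is unmatched by $M'$.
If it is in $M$, then its end outside $Y$ is unmatched by $M'$.
In both cases this end is high, so its path still goes to $r$.
Consequently, $P_{M'}(a)=P_O(a)$ for $a\in Y$, and $P_{M'}(a)=P_M(a)$ for $a\notin Y$.

Given a tree edge $e$, take the block and the leaves $a,b$ of Lemma~\ref{l:blocks}(ii).
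If the block is in $Y$ then $e\in P_{M'}(b)$, and otherwise $e\in P_{M'}(a)$.
Thus $M'$ is feasible, and replacing $M$ by $M'$ is a move.

Let us compute the change in $\Phi$. We have
\[
u_{M'}-u_M=\partial(Y)-g(Y)\ ,\qquad \ell_{M'}-\ell_M=\ell_O(Y)-\ell_M(Y)\ .
\]
The activity of a leaf $a$ changes only if $a\in Y$ and $a$ is active in exactly one of $M$ and $O$.
Then $x_a$ changes by $\pm1/N$, and the term of $a$ in (\ref{e:potential}) changes by
$\pm(x_a-\frac13)+\frac1{2N}=\lambda_M(a)+\frac1{2N}$.
Altogether, $\Phi$ changes by at most $\partial(Y)-g(Y)+\lambda(Y)+|Y|/(2N)$.
This is nonnegative, since the algorithm has terminated.
\end{proof}

\subsection{Finishing the proof of Lemma~\ref{l:key}}

Consider a connected component of $H$.
Let it have $s$ nodes and $f$ edges, and let $C\subseteq L$ be the union of its blocks.
Lemma~\ref{l:key} follows by summing the next inequality over all components:
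\begin{equation}\label{e:component}
g(C)\le\credit(C)+\frac{3|C|}N\ .
\end{equation}

The ends of the cross-links of a matching are its active leaves other than its unmatched high leaves.
Hence
\[
2f=d(C)-\bigl(u_M(C)-\ell_M(C)\bigr)-\bigl(u_O(C)-\ell_O(C)\bigr)\ .
\]
Since $u_O(C)\ge\ell_O(C)$, this implies
\begin{equation}\label{e:degrees}
g(C)+2(f-s)\le d(C)-2s+\ell_M(C)-\ell_O(C)=\sum_{K\subseteq C}t(K)\ ,
\end{equation}
where the sum is over the blocks of the component.
We consider three cases.

\medskip\noindent
\emph{Case 1: $s\ge N$.}
Take a rooted spanning tree of the component.
Repeatedly cut off an inclusion minimal rooted subtree with at least $N$ blocks.
Since the degrees are at most $2k$, such a subtree has at most $2kN$ blocks.
The remaining fewer than $N$ blocks, if there are any, form one more part.
In this way $C$ is partitioned into $w\le s/N+1\le2|C|/N$ parts, each with at most $2k^2N=B$ leaves.

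The parts contain $s-w$ edges of the spanning tree, so at most $f-s+w$ edges of $H$ join distinct parts.
Summing Claim~\ref{c:switch} over the parts gives
\[
g(C)\le\lambda(C)+2(f-s+w)+\frac{|C|}{2N}\le\lambda(C)+2(f-s)+\frac{5|C|}N\ .
\]
Adding (\ref{e:degrees}) and applying Claim~\ref{c:block-credit}, we get $2g(C)\le\lambda(C)+2\sigma(C)+5|C|/N$.
This implies (\ref{e:component}).

\medskip
In the other two cases $s<N$.
Then $|C|\le B$ and $\partial(C)=0$, so Claim~\ref{c:switch} gives
\begin{equation}\label{e:small}
g(C)\le\lambda(C)+\frac{|C|}{2N}\ .
\end{equation}

\noindent
\emph{Case 2: $s<N$ and $\ell_O(C)\ge1$.}
The component is connected, so $f-s\ge-1$.
By (\ref{e:degrees}) and both parts of Claim~\ref{c:block-credit},
\[
g(C)\le2+\sum_{K\subseteq C}t(K)\le2\sigma(C)\ .
\]
Averaging this with (\ref{e:small}) gives (\ref{e:component}).

\medskip\noindent
\emph{Case 3: $s<N$ and $\ell_O(C)=0$.}
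We claim that $\lambda_M(a)\le2\sigma_M(a)$ for all $a\in C$.
If $a$ is low, then it is matched by $O$, so $\lambda_M(a)\le0$.
If $a$ is high and $\lambda_M(a)\ne0$, then $\sigma_M(a)=1/3$ and $|\lambda_M(a)|=|x_a-1/3|\le2/3$.
Thus $\lambda(C)\le\sigma(C)+\frac12\lambda(C)=\credit(C)$, and (\ref{e:component}) follows from (\ref{e:small}).

\medskip
This proves Lemma~\ref{l:key}, assuming Lemma~\ref{l:blocks}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{l:blocks}}\label{s:blocks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The construction}

We maintain a partition of $L$ into \emph{classes}, starting from singletons.
Every leaf $a$ has an \emph{$M$-path} $P_M(a)$ and an \emph{$O$-path} $P_O(a)$, and initially all these paths are \emph{alive}.
We visit the nodes $v\ne r$, children before parents, and at each of them perform the following steps in this order.
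\begin{enumerate}
\item For every link $ab\in M$ with apex $v$, end the $M$-paths of $a$ and $b$, and unite the classes of $a$ and $b$ if they differ. Do the same for $O$.
\item End the $M$-path of every leaf that is unmatched by $M$ and has up-node $v$. Do the same for $O$.
\item At this point the alive paths of the leaves of $T_v$ are exactly the paths that contain the parent edge of $v$.
By feasibility, they include an $M$-path and an $O$-path.
If no class in $T_v$ has alive paths of both kinds, unite a class in $T_v$ that has an alive $M$-path with a class in $T_v$ that has an alive $O$-path.
\end{enumerate}
The blocks are the final classes.

Property (i) holds by Step~1, and because unions at $v$ involve only leaves of $T_v$.
Property (ii) holds by Step~3, as classes only grow.
The two paths of a neutral leaf are equal, so in Step~3 they are both alive or both ended.
Hence a neutral leaf takes part in no union.
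It remains to prove (\ref{e:count}), and for this we ignore the neutral leaves.

\subsection{Counting the leaves of a block}

For a class $K$, let $\alpha(K)$ and $\beta(K)$ be the numbers of its alive $M$-paths and alive $O$-paths.
Let $z(K)$ be the number of its paths that were ended in Step~2.
For an integer $i\ge0$ let
\[
\varphi(i)=2i+(2-i)^+\ ,
\]
where $y^+=\max\{y,0\}$.
Note that $\varphi(0)=2$, $\varphi(1)=3$, and $\varphi(i)\ge\varphi(i-1)+1$ for $i\ge1$.

\begin{claim}\label{c:singleton}
A singleton class has $\alpha=\beta=1$ and $z=0$.
\end{claim}
\begin{proof}
If a path of a leaf $a$ is ended in Step~1, then the class of $a$ is no longer a singleton.
Suppose that a path of $a$ is ended in Step~2 at $v$, so $v$ is the up-node of $a$.
Since $a$ is not neutral, it is incident to an in-link of $M\cup O$, and the apex of this link lies in $T_v$.
Hence Step~1 has already been applied to this link.
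\end{proof}

Let $\chi(K)=1$ if $K$ is a singleton, and $\chi(K)=0$ otherwise.

\begin{invariant}[Counting Invariant]\label{inv:count}
Every class $K$ satisfies
\[
|K|+\chi(K)\ge\varphi(\alpha(K))+\varphi(\beta(K))+z(K)-4\ .
\]
\end{invariant}

\begin{claim}
The Counting Invariant holds throughout the construction.
\end{claim}
\begin{proof}
For a singleton, both sides are equal to $2$.
We check each operation; by symmetry, in Steps 1 and 2 we consider only $M$.

\medskip\noindent
\emph{Step 1, both ends in the same class.}
Here $\alpha$ decreases and nothing else changes, so the right-hand side decreases.

\medskip\noindent
\emph{Step 1, ends in distinct classes $K_1$ and $K_2$.}
Denote the parameters of $K_i$ by $\alpha_i,\beta_i,z_i,\chi_i$.
The union has the parameters $\alpha_1+\alpha_2-2$, $\beta_1+\beta_2$, and $z_1+z_2$.
From $(4-\alpha_1-\alpha_2)^+\le(2-\alpha_1)^++(2-\alpha_2)^+$ we get
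\begin{equation}\label{e:alpha}
\varphi(\alpha_1+\alpha_2-2)\le\varphi(\alpha_1)+\varphi(\alpha_2)-4\ .
\end{equation}
We also have
\[
(2-\beta_1-\beta_2)^+\le(2-\beta_1)^++(2-\beta_2)^+-\chi_1-\chi_2\ .
\]
Indeed, this is clear if $\chi_1=\chi_2=0$.
If only one class is a singleton, say $K_2$, then $\beta_2=1$ and it reads $(1-\beta_1)^+\le(2-\beta_1)^+$.
If both are singletons, it reads $0\le0$.
Hence
\begin{equation}\label{e:beta}
\varphi(\beta_1+\beta_2)\le\varphi(\beta_1)+\varphi(\beta_2)-\chi_1-\chi_2\ .
\end{equation}
Adding the invariants of $K_1$ and $K_2$ and using (\ref{e:alpha}) and (\ref{e:beta}), we obtain
\[
|K_1|+|K_2|\ge\varphi(\alpha_1+\alpha_2-2)+\varphi(\beta_1+\beta_2)+z_1+z_2-4\ ,
\]
which is the invariant for the union.

\medskip\noindent
\emph{Step 2.}
Here $z$ increases by $1$ and $\varphi(\alpha)$ decreases by at least $1$.

\medskip\noindent
\emph{Step 3.}
The united classes $K_1$ and $K_2$ have $\beta_1=0$ and $\alpha_2=0$.
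By Claim~\ref{c:singleton}, neither of them is a singleton.
Since $\varphi(0)=2$, adding their invariants gives
\[
|K_1|+|K_2|\ge\varphi(\alpha_1)+\varphi(\beta_2)+z_1+z_2-4\ ,
\]
which is again the invariant for the union.
\end{proof}

Now let $K$ be a block of non-neutral leaves.
It contains both ends of an in-link, so $\chi(K)=0$.
The paths that are alive at the end are those that reach $r$, so $\alpha(K)+\beta(K)=d(K)$.
The paths ended in Step~2 are those of the unmatched low leaves, so $z(K)=\ell_M(K)+\ell_O(K)$.
As $\varphi(i)\ge2i$, the Counting Invariant gives (\ref{e:count}).
This completes the proof of Lemma~\ref{l:blocks}, and with it the proofs of Theorems \ref{t:wide} and \ref{t:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:general}}\label{s:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\rho=11/9+\eps$; we may assume that $\rho\le5/4$.
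By Lemma~\ref{l:reduction} and Theorem~\ref{t:wide}, leaf-based instances admit ratio $\rho$.
We give one algorithm for each part of the theorem, and return the smaller of the two covers.

\medskip\noindent
\emph{Part (i).}
We use a gadget that appears in \cite{CTZ2} for weighted instances.
For each of the $q$ non-leaf nodes $v$ incident to links, attach to $v$ two new leaves $v'$ and $v''$, move all link ends from $v$ to $v'$, and add the link $v'v''$.
The new instance is leaf-to-leaf.
Each of its covers consists of the $q$ new links and a cover of $T$, and every cover of $T$ arises in this way.
Thus its optimum is $\opt+q$, and we get a cover of $T$ of size at most $\rho(\opt+q)-q$.

\medskip\noindent
\emph{Part (ii).}
Let $F$ be an optimal cover with $p$ non-leaf ends.
At most $p$ halves of links in $F$ start at a non-leaf node; call them \emph{internal}.
The \emph{up-path} of a leaf is the path from it to its up-node.
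The tree edges that lie on no up-path are non-leaf edges, and they are covered by the internal halves.
By Claim~\ref{c:halves}, we can cover them by at most $p$ links.
We do so and contract these edges.

Let $\Delta\in\{1,\ldots,|L|\}$ be a parameter; we try all its values.
Call a node of the current tree \emph{marked} if the up-path of some leaf ends there.
While the path of some link contains more than $\Delta$ marked nodes, add this link to the solution and contract the non-leaf edges of its path.
Each such step reduces the number of marked nodes by at least $\Delta$.
Hence there are at most $|L|/\Delta$ steps, and there are none if $\Delta=|L|$.

On the resulting tree, consider the leaf-based instance whose links are the leaf-to-leaf links of $E$ and the up-paths.
We claim that its optimum is at most $\opt+(\Delta+1)p$.
Keep the leaf-to-leaf links of $F$, and replace each link of $F$ that has exactly one leaf end by the up-path of this leaf.
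It remains to cover the internal halves.
For each of them, repeatedly take its lowest uncovered edge and add an up-path that contains this edge.
Every up-path added, except possibly the last, ends at a new marked node of the half.
So at most $\Delta+1$ up-paths are added for each half, which proves the claim.

We solve this instance within ratio $\rho$, and replace every up-path in the solution by the corresponding link $up(a)$.
If $p=0$, the choice $\Delta=|L|$ gives a cover of size at most $\rho\cdot\opt$.
Otherwise, the choice $\Delta=\lceil\sqrt{|L|/p}\,\rceil$ gives a cover of size at most
\[
\rho\bigl(\opt+(\Delta+1)p\bigr)+p+\frac{|L|}\Delta
\le\rho\cdot\opt+\frac94\sqrt{p|L|}+\frac72\,p\ .
\]
Theorem~\ref{t:general} follows.

\begin{thebibliography}{99}

\bibitem{Ad}
D.~Adjiashvili.
Beating approximation factor two for weighted tree augmentation with bounded costs.
In \emph{SODA}, 2017.

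\bibitem{CTZ1}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger approaches.
In \emph{STOC}, 2021. arXiv:2012.00086.

\bibitem{CTZ2}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Better-than-$\frac43$-approximations for leaf-to-leaf tree and connectivity augmentation.
arXiv:2204.06944, 2022.

\bibitem{CDKS}
V.~Cohen-Addad, M.~Drygala, N.~Klein, and O.~Svensson.
A strong linear programming relaxation for weighted tree augmentation.
arXiv:2603.29582, 2026.

\bibitem{EFKN}
G.~Even, J.~Feldman, G.~Kortsarz, and Z.~Nutov.
A 1.8 approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2.
\emph{ACM Transactions on Algorithms} 5(2), 2009.

\bibitem{FJ}
G.~N. Frederickson and J.~J\'aJ\'a.
Approximation algorithms for several graph augmentation problems.
\emph{SIAM Journal on Computing} 10(2), 1981.

\bibitem{GKZ}
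F.~Grandoni, C.~Kalaitzis, and R.~Zenklusen.
Improved approximation for tree augmentation: saving by rewiring.
In \emph{STOC}, 2018. arXiv:1804.02242.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{K}
G.~Kortsarz.
A $4/3$ ratio approximation algorithm for the Tree Augmentation Problem by deferred local-ratio and climbing.
arXiv:2601.09219, 2026.

\bibitem{KKL}
G.~Kortsarz, R.~Krauthgamer, and J.~R. Lee.
Hardness of approximation for vertex-connectivity network design problems.
\emph{SIAM Journal on Computing} 33(3), 2004.

\bibitem{KN}
G.~Kortsarz and Z.~Nutov.
A simplified $1.5$-approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2.
\emph{ACM Transactions on Algorithms} 12(2), 2016.

\bibitem{MN}
Y.~Maduel and Z.~Nutov.
Covering a laminar family by leaf to leaf links.
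\emph{Discrete Applied Mathematics} 158(13), 2010.

\bibitem{Na}
H.~Nagamochi.
An approximation for finding a smallest 2-edge-connected subgraph containing a specified spanning tree.
\emph{Discrete Applied Mathematics} 126(1), 2003.

\bibitem{TZ}
V.~Traub and R.~Zenklusen.
Local search for weighted tree augmentation and Steiner tree.
In \emph{SODA}, 2022.

\end{thebibliography}

\end{document}
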